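\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage[letterpaper,textwidth=6.2in,textheight=8.6in,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathcal R}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\defeq}{\mathrel{:=}}

\begin{document}

\title[A determinant proof of the curved Kakeya theorem]
{A Determinant Proof of the\\ $p$-adic Curved Kakeya Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a nonempty set of directions in $\Q_p^n$. Lou proved that a
set containing a polynomial curve of degree $d$ with each leading
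direction in $V$ has Hausdorff dimension at least $\dimH V+1$. We give
a short, self-contained proof that uses no earlier Kakeya estimate. Its
main step counts the collisions in a family of lines modulo a power of
$p$ by the zeros of one explicit determinant, whose matrix becomes
triangular in characteristic $p$. The passage from curves to lines is
Nadjimzadah's lifting identity, applied over a finite ring.
\end{abstract}

\maketitle

\section{Introduction and main results}

This article gives an elementary proof of Lou's dimension bound for
curved Kakeya sets over $\Q_p$ \cite[Theorem~1.1]{Lou}. We first bound
how often lines with distinct slopes can collide over a finite ring. We
then transfer this bound to polynomial curves and apply it to each
scale of a Hausdorff cover.

Over finite fields, the Kakeya problem was solved by Dvir \cite{Dvir},
and Ellenberg, Oberlin, and Tao \cite{EOT} treated curves and
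restricted sets of directions. Arsovski \cite{Arsovski} proved the
Kakeya conjecture over $\Q_p$. Dhar \cite[Theorem~1.8]{Dhar} obtained
an estimate over $\Z/p^\ell\Z$ that is linear in the number of
directions. Lou combined that estimate with a construction of
Nadjimzadah \cite{Nadjimzadah}, which lifts polynomial curves to lines
in a larger space.

Throughout, $p$ is a prime, $|p|_p=p^{-1}$, and $\|\cdot\|$ is the
supremum norm on $\Q_p^n$. We write $\dimH$ for Hausdorff dimension,
$\#$ for cardinality, and $\RR_\ell\defeq\Z/p^\ell\Z$. The projective
metric is recalled in Section~\ref{sec:curves}.

\subsection*{Curved Kakeya sets}
We prove the theorem in its original generality. The sets need not be
bounded or measurable, the lower coefficients are arbitrary, and $p$
may divide $d$.

\begin{theorem}[Lou's curved Kakeya theorem]\label{thm:main}
Fix integers $n,d\geq1$, a set $E\subset\Q_p^n$, and a nonempty set
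$V\subset\PP^{n-1}(\Q_p)$. Assume that each $\omega\in V$ has a nonzero
representative $v_\omega\in\Q_p^n$ and vectors $a_{\omega,j}\in\Q_p^n$
for which
\[
 \gamma_\omega(t)\defeq v_\omega t^d+\sum_{j=0}^{d-1}a_{\omega,j}t^j
 \in E\qquad\text{for all }t\in\Z_p.
\]
Then $\dimH E\geq\dimH V+1$. When $V$ is all of $\PP^{n-1}(\Q_p)$, this
gives $\dimH E=n$.
\end{theorem}

\subsection*{Proof strategy and organization}
Given a family of lines modulo $q$ with distinct slopes, we write down
a square matrix $M(z)$ whose rows and columns are both indexed by the
slopes. Let $\zeta$ be a primitive $q$th root of unity. If two lines
meet at time $t$, their rows agree at $z=\zeta^t$, so collisions are
zeros of $\det M$. Sending $\zeta$ to $1\in\F_p$ moves all these zeros
to $z=1$. It also makes the matrix triangular, so the order of
vanishing can be read from the diagonal.

This determinant is the new ingredient. It takes the place of Dhar's
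theorem, which \cite{Lou} quotes and whose proof uses Hasse
derivatives, a decoding lemma, ranks of matrices over quotient rings,
and a random rotation. The shorter argument of \cite{Arsovski} uses an
interpolating polynomial and a Schwartz--Zippel lemma for valuations.
Its bound is not linear in the number of directions, so it would also
need a random rotation step, as in \cite[Section~3]{Salvatore}. None of
these tools is used here. Our bound is linear because the matrix has
one row for each slope. We also do all the counting in finite rings.
This removes the intermediate theorem on line segments and the
dimension formulas for products, lifted sets, and cones in
\cite[Sections~2--3]{Lou}.

Several ideas are borrowed. The use of roots of unity followed by the
reduction $\zeta\mapsto1$ is Arsovski's. The products in our matrix and
their orders of vanishing correspond to the triangular factorization
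behind the rank bound for $(z^{\langle u,v\rangle})_{u,v}$ in
\cite{ArsovskiFirst}; see also \cite{Dhar}. Counting drops in rank by
the zeros of a determinant is a familiar device, used for example by
Guruswami and Kopparty \cite{GK}. Identity~\eqref{eq:lift} is
Nadjimzadah's lift \cite[Proposition~2.5(ii)]{Nadjimzadah}. Lou uses it
over finite rings for a different theorem \cite[Lemma~7.3]{Lou}, and He
and Jian use it one scale at a time over $\mathbb R$
\cite[Section~4]{HJ}. The substitution $t\mapsto\lambda t$ in the last
step comes from \cite[Lemma~3.5]{Lou}, and the selection of scales is
the standard pigeonhole argument, as in \cite[Theorem~2.3]{Lou}. We
prove everything that we use from these sources.

Section~\ref{sec:lines} contains the determinant argument.
Section~\ref{sec:curves} passes to curves and proves
Theorem~\ref{thm:main}. The projection and covering-number theorems of
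\cite{Lou} are separate results and are not treated here.

\subsection*{AI Disclosure}
This article, including its proofs, was written by Claude (Anthropic).

\section{Collisions of lines over finite rings}\label{sec:lines}

In this section, we consider lines $t\mapsto b_u+tu$ modulo $q$ with
integer slopes in a box of side $p^\ell$. The lemma shows that when $q$
is much larger than $\ell p^\ell$, the map $u\mapsto b_u+tu$ is nearly
injective for most $t$.

\begin{lemma}[Collision bound]\label{lem:collisions}
Let $m,\ell\geq1$, let $q>1$ be a power of $p$, and let
$U\subset\{0,\ldots,p^\ell-1\}^m$. Choose any $b_u\in\Z^m$ for each
$u\in U$, and put
\[
 c_t\defeq\#U-\#\{b_u+tu\bmod q:u\in U\}.
\]
Then
\[
 \sum_{t=0}^{q-1}c_t\leq m\ell p^\ell\,\#U.
\]
\end{lemma}

\begin{proof}
Let $\zeta\in\mathbb C$ be a primitive $q$th root of unity. Define a
square matrix over $\Z[\zeta][z]$ by
\[
 M_{u,v}(z)\defeq\prod_{i=1}^m\ \prod_{0\leq j<v_i}
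   \bigl(\zeta^{b_{u,i}}z^{u_i}-z^j\bigr),\qquad u,v\in U,
\]
where empty products equal $1$.

\emph{Collisions give zeros.}
Fix $0\leq t<q$. Row $u$ of $M(\zeta^t)$ depends on $u$ only through
$b_u+tu\bmod q$. Group the rows of $M(z)$ by this residue, and in each
group subtract one row from all the others. This preserves the
determinant and produces $c_t$ rows divisible by $z-\zeta^t$. Hence
$(z-\zeta^t)^{c_t}$ divides $\det M$. The points $\zeta^t$ are
distinct, and division by a monic polynomial preserves the coefficient
ring. Therefore
\begin{equation}\label{eq:divides}
 \prod_{t=0}^{q-1}(z-\zeta^t)^{c_t}
 \quad\text{divides}\quad\det M\quad\text{in }\Z[\zeta][z].
\end{equation}

\emph{Reduction to characteristic $p$.}
The minimal polynomial $\sum_{j=0}^{p-1}x^{jq/p}$ of $\zeta$ takes the
value $p$ at $x=1$. So there is a ring homomorphism $\Z[\zeta]\to\F_p$
with $\zeta\mapsto1$. It sends $M$ to the matrix
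\[
 \overline M_{u,v}(z)=\prod_{i=1}^m\ \prod_{0\leq j<v_i}(z^{u_i}-z^j)
 \in\F_p[z].
\]
By \eqref{eq:divides}, $\det\overline M$ vanishes at $z=1$ to order at
least $\sum_tc_t$.

If $v_i>u_i$ for some $i$, then the factor with $j=u_i$ makes
$\overline M_{u,v}$ zero. Thus $\overline M$ is triangular in the
lexicographic order on $U$. Writing $h=u_i-j$ on the diagonal gives
\[
 \det\overline M=\prod_{u\in U}\prod_{i=1}^m\prod_{h=1}^{u_i}
    z^{u_i-h}(z^h-1).
\]
If $h=p^ah'$ with $p\nmid h'$, then $z^h-1=(z^{h'}-1)^{p^a}$ vanishes
at $1$ to order exactly $p^a$. Since $1\leq h<p^\ell$, we have
$0\leq a<\ell$, and each $a$ occurs for at most $p^{\ell-a}$ values of
$h$. Each pair $(u,i)$ therefore contributes at most $\ell p^\ell$ to
the order of $\det\overline M$ at $1$. There are $m\,\#U$ pairs, and
the lemma follows.
\end{proof}

\section{Finite-ring lifting and the dimension bound}\label{sec:curves}

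We first show that a set which meets many curves often must be almost
as large as their set of leading coefficients. We then apply this to
the balls of each radius in a cover of $E$. Throughout this section,
$m\defeq dn$.

\subsection*{From lines to polynomial curves}

\begin{proposition}[Counting leading coefficients]\label{prop:curves}
Let $\ell\geq1$, $0<\beta\leq1$, and $W\subset\RR_\ell^n$. Let
$S_t\subset\RR_\ell^n$, $t\in\RR_\ell$, be sets of average cardinality
$N$. Suppose that for each $w\in W$ there is a polynomial
$\gamma_w(T)=wT^d+(\text{lower terms})$, with coefficients in
$\RR_\ell^n$, such that $\gamma_w(t)\in S_t$ for at least
$\beta p^\ell$ values of $t\in\RR_\ell$. Then
\[
 \#W\leq\frac2\beta\Bigl(\frac{2pm\ell}{\beta}\Bigr)^mN.
\]
\end{proposition}

\begin{proof}
Represent the elements of $W$ and the coefficients of each $\gamma_w$
by vectors in $\{0,\ldots,p^\ell-1\}^n$. Identify $\Z^m$ with the
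polynomials in $T$ of degree less than $d$ with coefficients in $\Z^n$.
Let $U$ consist of all $u\in\{0,\ldots,p^\ell-1\}^m$ whose coefficient
of $T^{d-1}$ lies in $W$, so that $\#U=p^{\ell(m-n)}\#W$. If that
coefficient is $w$, put $b_u\defeq\gamma_w(T)-Tu(T)$. The terms of
degree $d$ cancel, so $b_u\in\Z^m$. For every integer $t$, the
polynomial
\begin{equation}\label{eq:lift}
 b_u+tu=\gamma_w(T)-(T-t)u(T)
\end{equation}
takes the value $\gamma_w(t)$ at $T=t$.

Let $r$ be the power of $p$ with $2m\ell/\beta\leq r<2pm\ell/\beta$,
and put $q\defeq rp^\ell$. For $0\leq t<q$, define
\[
 X_t\defeq\{x\in(\Z/q\Z)^m:x(t)\bmod p^\ell\in S_t\},
\]
where the index of $S_t$ is read modulo $p^\ell$. The homomorphism
$x\mapsto x(t)\bmod p^\ell$ maps onto $\RR_\ell^n$, as the constant
polynomials show. Hence
$\#X_t=q^mp^{-\ell n}\#S_t=r^mp^{\ell(m-n)}\#S_t$.

Now count the pairs $(u,t)\in U\times\{0,\ldots,q-1\}$ with
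$b_u+tu\bmod q\in X_t$. By \eqref{eq:lift}, each $u$ occurs in at least
$\beta q$ pairs. Each $t$ occurs in at most $\#X_t+c_t$ pairs, because
$u\mapsto b_u+tu\bmod q$ becomes injective after $c_t$ slopes are
discarded. Lemma~\ref{lem:collisions} gives
\[
 \beta q\,\#U\leq q\,r^mp^{\ell(m-n)}N+m\ell p^\ell\,\#U.
\]
By the choice of $r$, the last term is at most half of the left side.
Absorbing it and dividing by $qp^{\ell(m-n)}$, we get
$\beta\,\#W\leq2r^mN$, which proves the proposition.
\end{proof}

\subsection*{From residue classes to Hausdorff dimension}
The metric on $\PP^{n-1}(\Q_p)$ is given on representatives of norm one
by $\rho([x],[y])=\max_{i,j}|x_iy_j-x_jy_i|_p$. Since
$x_iy_j-x_jy_i=x_i(y_j-x_j)-x_j(y_i-x_i)$, it satisfies
\begin{equation}\label{eq:metric}
 \rho([x],[y])\leq\|x-y\|\qquad(\|x\|=\|y\|=1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Normalization.}
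For integers $h,e\geq0$, let $V_{h,e}$ be the set of $\omega\in V$ such
that $p^h\gamma_\omega$ has coefficients in $\Z_p^n$ and
$\|p^hv_\omega\|=p^{-e}$. These countably many sets cover $V$, so it is
enough to treat each nonempty $V_{h,e}$. Replacing $E$ by
$p^hE\cap\Z_p^n$ does not increase its dimension. We may thus assume
that $E\subset\Z_p^n$, that every $\gamma_\omega$ has integral
coefficients, and that $v_\omega=p^ey_\omega$ with $\|y_\omega\|=1$ and
$e$ fixed.

\emph{A scale for each direction.}
Fix $\alpha>\dimH E$ and an integer $\ell_0\geq e+2$. Cover $E$ by
countably many balls in $\Z_p^n$ with radii of the form $p^{-\ell}$,
$\ell\geq\ell_0$, so that the $\alpha$th powers of the radii sum to at
most $1$. The balls of radius $p^{-\ell}$ form a set of residue classes
$A_\ell\subset\RR_\ell^n$ with $\#A_\ell\leq p^{\ell\alpha}$.

Let $V_\ell$ be the set of $\omega\in V$ such that
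$\gamma_\omega(t)\bmod p^\ell\in A_\ell$ for at least $\ell^{-2}p^\ell$
residues $t\in\RR_\ell$. For each $\omega$, the sets
$\{t\in\Z_p:\gamma_\omega(t)\bmod p^\ell\in A_\ell\}$ cover $\Z_p$, so
their normalized Haar measures sum to at least $1$. Since
$\sum_{\ell\geq2}\ell^{-2}<1$, we have
$V=\bigcup_{\ell\geq\ell_0}V_\ell$.

\emph{Counting directions at one scale.}
Choose a maximal set $\Omega_\ell\subset V_\ell$ whose points have
mutual distances greater than $p^{e-\ell}$, and put
\[
 W_\ell\defeq\{\lambda^dv_\omega\bmod p^\ell:
       \omega\in\Omega_\ell,\ \lambda\in\Z_p^\times\}.
\]
The polynomial $\gamma_\omega(\lambda T)$ has leading coefficient
$\lambda^dv_\omega$, and $t\mapsto\lambda t$ permutes $\RR_\ell$. So
Proposition~\ref{prop:curves} applies with $\beta=\ell^{-2}$ and
$S_t=A_\ell$ for all $t$. It gives
\begin{equation}\label{eq:upper}
 \#W_\ell\leq2(2pm)^m\ell^{3m+2}p^{\ell\alpha}.
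\end{equation}

For a lower bound, suppose that
$\lambda^dv_\omega\equiv\mu^dv_{\omega'}\pmod{p^\ell}$, with
$\omega,\omega'\in\Omega_\ell$ and units $\lambda,\mu$. Then
$\|\lambda^dy_\omega-\mu^dy_{\omega'}\|\leq p^{e-\ell}$, so
$\omega=\omega'$ by \eqref{eq:metric}. As $y_\omega$ has a unit
coordinate, we also get $\lambda^d\equiv\mu^d\pmod{p^{\ell-e}}$. The
group $\RR_{\ell-e}^\times$ has order at least $p^{\ell-e}/2$ and has a
cyclic subgroup of index at most $2$. It therefore contains at least
$p^{\ell-e}/(4d)$ distinct $d$th powers. Thus
$\#W_\ell\geq p^{\ell-e}\#\Omega_\ell/(4d)$, and \eqref{eq:upper}
yields
\begin{equation}\label{eq:directions}
 \#\Omega_\ell\leq C\ell^{3m+2}p^{\ell(\alpha-1)},
 \qquad C\defeq8dp^e(2pm)^m.
\end{equation}

\emph{Covering the direction set.}
By maximality, the closed balls of radius $p^{e-\ell}$ about the points
of $\Omega_\ell$, for $\ell\geq\ell_0$, cover $V$. If $\alpha<1$, then
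for large $\ell_0$ the bound \eqref{eq:directions} makes every
$\Omega_\ell$ empty, although $V\neq\varnothing$. Hence $\alpha\geq1$.
For every $s>\alpha-1$, the same bound gives
\[
 \sum_{\ell\geq\ell_0}\#\Omega_\ell\,p^{(e-\ell)s}
 \leq Cp^{es}\sum_{\ell\geq\ell_0}\ell^{3m+2}p^{-\ell(s-\alpha+1)}
 \longrightarrow0\qquad(\ell_0\to\infty).
\]
So $\dimH V\leq\alpha-1$, and letting $\alpha$ decrease to $\dimH E$
proves the inequality. The final assertion follows because
$\dimH\PP^{n-1}(\Q_p)=n-1$ and $\dimH\Q_p^n=n$.
\end{proof}

\begin{remark}[Lines and sharpness]
The bound in Theorem~\ref{thm:main} is attained for every $V$ by a cone
\cite[Remark~3.6]{Lou}. For lines, the power of $\ell$ in
Proposition~\ref{prop:curves} is also optimal in general. To see this,
let $k\geq2$, and let $A\subset\RR_\ell^k$ contain at least $h\geq1$
points of a line in each of $J$ directions. Here a direction is a
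vector with a unit coordinate, taken up to unit multiples. After a
permutation of coordinates, at least $J/k$ of the directions have the
form $[1:w]$. Apply the proposition with $d=1$, $n=k-1$,
$\beta=hp^{-\ell}$, and $S_t=\{x:(t,x)\in A\}$. The result is
\[
 \#A\geq\frac{c_{p,k}}{\ell^{\,k-1}}\cdot\frac{Jh^k}{p^{\ell(k-1)}}
\]
for some $c_{p,k}>0$. This is the form of Dhar's estimate used in
\cite[Corollary~2.2]{Lou}, with $\ell^{k-1}$ in place of $(\ell+1)^k$.
For odd $p$ and infinitely many $\ell$, Dhar \cite{Dhar} constructs
sets of size $O_{p,k}(p^{\ell k}/\ell^{k-1})$ containing a line in
every direction, so the exponent $k-1$ cannot be lowered.
\end{remark}

\end{document}
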